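\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{{\rm d}}
\newcommand{\II}{{\rm i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\appsection}[2]{\setcounter{equation}{0}\section*{Appendix #1. #2}\renewcommand{\theequation}{#1.\arabic{equation}}}

\begin{document}

\begin{center}
{\Large\bf Images and shadows of fractional cosmic strings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The propagation of light around a fractional cosmic string is solved for rays and for waves, at every fractional order $0<\eta<1$. Light is never trapped. The exact number of images is found: it is even, unbounded, and zero in a shadow region. The Kaiser-Stebbins step is absent. For $\eta>1/2$, the scattering matrix is a ratio of spectral determinants of an anharmonic oscillator, and the known deviation angle is its high-frequency limit. Throughout the shadow, a reflecting core produces no diffracted wave front: the spectral density decays as $\exp(-{\rm const}\cdot k^{1-\eta})$ with the wave number $k$, and the constant is determined. A transparent core diffracts at order $k^{\eta-2}$.
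\end{abstract}

\section{Introduction}

Light is the most direct probe of the geometry around a topological defect. For an ordinary cosmic string, whose transverse sections are cones \cite{vilenkin}, its behaviour is well understood. A source behind the string is seen twice, a moving string leaves a step in the cosmic microwave background \cite{ks}, and the tip of the cone diffracts waves \cite{cheeger,suyama,fernandez}. Resolving the core can add a third image \cite{silva}.

Fractional operators have been proposed as an effective description of quantum gravity \cite{calcagni,diteodoro}, and one may ask which of these signatures survive them. In \cite{fhl}, Fumeron, Henkel and L\'opez obtained the metric of a string from a Caputo derivative of order $\eta$. They computed the deviation angle between infinitely distant points for $\eta>1/2$, and discussed the orbits for $\eta=1$, $3/4$ and $1/2$. They anticipated stretched double images and, at $\eta=1/2$, the trapping of light. The Kaiser-Stebbins effect was left open and waves were not considered. We know of no later treatment of these questions. The transverse geometry also belongs to a family studied in \cite{boscain}, where the authors determined when the Laplacian needs a boundary condition at the singular point.

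In this paper, we give the optics of this metric for all $0<\eta<1$. Section~2 sets the notation. In sections~3 and~4 we integrate the geodesics, rule out trapping and count the images. Section~5 settles the Kaiser-Stebbins effect. In section~6 the deviation angle is extended to an exact scattering matrix, valid at all frequencies. Our main result, the wave field in the whole shadow of the string, is given in section~7, and we conclude in section~8. Two appendices contain the proofs of the wave results.

\section{Fractional strings in a nutshell}

The metric of \cite{fhl}, which we take as a fixed background, is
\begin{equation}\label{metric}
g=\D t^2-\D z^2-\D r^2-F(r)^2\D\theta^2,\qquad F=ar^\eta,\qquad a=\frac{\alpha}{\Gamma(1+\eta)} .
\end{equation}
The cone of deficit angle $2\pi(1-\alpha)$ corresponds to $\eta=1$. For $0<\eta<1$, the transverse surface has the positive curvature $\eta(1-\eta)/r^2$. We set
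\begin{equation}
M=\frac{\eta}{1-\eta},\qquad p=\frac1M,\qquad y=\int_0^r\frac{\D r}{F}=\frac{r^{1-\eta}}{a(1-\eta)}=\frac{M}{F'(r)} .
\end{equation}
Then $F=\ell y^M$ with $\ell=a^{1+M}(1-\eta)^M$, and the transverse metric becomes
\begin{equation}\label{conf}
\ell^2y^{2M}\left(\D y^2+\D\theta^2\right),\qquad y>0 .
\end{equation}
The core is at the finite value $y=0$, whereas the tip of a cone is at infinite conformal distance. This is the origin of the differences found below.

\section{Light geodesics}

As (\ref{metric}) is a product, a causal geodesic combines a uniform motion along $z$ with a geodesic of (\ref{conf}). Let a dot denote the derivative with respect to the transverse arc length $s$, and write $\dot r=\sin\chi$, $F\dot\theta=\cos\chi$. The geodesic equations are
\begin{equation}\label{geo}
F\cos\chi=b,\qquad \ddot r=\frac{b^2F'}{F^3},
\end{equation}
where $b$ is the impact parameter. By reflection we may take $b>0$, if we leave aside the radial rays. Then $\dot\chi=F'\cos\chi/F>0$, so $\chi$ is a global parameter and $\D\theta=py\,\D\chi$. With $b=\ell y_m^M$, every non-radial orbit is
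\begin{equation}\label{orbit}
y=\frac{y_m}{(\cos\chi)^{p}},\qquad \theta-\theta_m=p\,y_m\int_0^\chi\frac{\D\chi'}{(\cos\chi')^{p}},\qquad |\chi|<\frac\pi2 .
\end{equation}
Equivalently, $|\theta-\theta_m|=y_m\Phi(y/y_m)$, where
\begin{equation}\label{Phi}
\Phi(v)=\int_1^v\frac{\D u}{\sqrt{u^{2M}-1}}=\frac p2\,B\Bigl(1-v^{-2M};\frac12,\frac{1-p}{2}\Bigr)
\end{equation}
is an incomplete beta function. In the $(\theta,y)$-plane these are the classical Ribaucour curves, or generalised catenaries (see \cite{dasilva}). For $\eta>1/2$ the total swept angle is finite,
\begin{equation}\label{total}
2y_m\Phi(\infty)=\frac{r_m}{b}\frac{\sqrt\pi}{\eta}\frac{\Gamma(1-\frac1{2\eta})}{\Gamma(\frac32-\frac1{2\eta})},\qquad r_m=\Bigl(\frac ba\Bigr)^{1/\eta},
\end{equation}
and subtracting $\pi$ gives the deviation angle of \cite{fhl}. For $\eta\le1/2$ the ray winds infinitely often on its way out.

\textit{Hence every non-radial ray comes from infinity, turns once at $r_m$ and returns to infinity. There is no circular orbit and no trapping, for any $\eta$.}

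This corrects section~5 of \cite{fhl}. The circle found there at $\eta=3/4$ solves the first integral but not the second equation (\ref{geo}), and the curve through the origin lies on the branch where $u=r^{-1/2}$ is negative. At $\eta=1/2$ the orbits are $r=r_m\cosh^2[(\theta-\theta_m)/y_m]$. The proposed limit cycle has radius $r_m/2$ and lies in the forbidden region.

\section{Lensing effects}

Consider a source at $y_s$ and an observer at $y_o$, separated by an angle $\vartheta\in(0,\pi]$. A separation along $z$ does not affect the count of images. Each image corresponds to a geodesic that sweeps one of the angles
\begin{equation}
\vartheta_j=|\vartheta+2\pi j|,\qquad j\in\mathbb Z,
\end{equation}
in the sense given by the sign of $\vartheta+2\pi j$. Let $y_1\le y_2$ be the two numbers $y_s,y_o$. For each $y_m\in(0,y_1]$, the rays that do not turn and those that turn between source and observer sweep, respectively,
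\begin{equation}
\Theta_-=\int_{y_1}^{y_2}\frac{y_m^M\,\D u}{\sqrt{u^{2M}-y_m^{2M}}},\qquad
\Theta_+=y_m\Bigl[\Phi\Bigl(\frac{y_1}{y_m}\Bigr)+\Phi\Bigl(\frac{y_2}{y_m}\Bigr)\Bigr].
\end{equation}
The two families meet at $y_m=y_1$, and the first is absent if $y_1=y_2$. Clearly $\Theta_-$ increases strictly from $0$. As for $\Theta_+$, one has
\begin{equation}
\partial_{y_m}^2\bigl[y_m\Phi(y/y_m)\bigr]=\frac{y^2}{y_m^3}\,\Phi''(y/y_m)<0 .
\end{equation}
Thus $\Theta_+$ is strictly concave. It tends to $0$ with $y_m$, because $\Phi(v)/v\to0$ at infinity, and its slope tends to $-\infty$ as $y_m\to y_1$. It therefore has a unique interior maximum,
\begin{equation}\label{Thc}
\Theta_c(y_s,y_o)=\max_{0<y_m<y_1}\Theta_+ .
\end{equation}
Now follow the first family as $y_m$ increases, and then the second as $y_m$ decreases. The swept angle rises strictly from $0$ to $\Theta_c$ and falls strictly back to $0$, so it takes each intermediate value twice.

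\textit{Off the caustics $\vartheta_j=\Theta_c$, the number of images is exactly}
\begin{equation}\label{count}
\mathcal N=2\,\#\{j\in\mathbb Z:\ \vartheta_j<\Theta_c\},\qquad\text{so that}\quad \Bigl|\mathcal N-\frac{2\Theta_c}{\pi}\Bigr|\le2 .
\end{equation}
\textit{In particular, no ray reaches the shadow $\vartheta>\Theta_c$.}

Since $\Theta_c$ is homogeneous of degree one in $(y_s,y_o)$, the number of images grows as $r^{1-\eta}$ when both points recede at a fixed ratio of radii. Since $\Theta_c\le2\sup_{y_m\le y_1}y_m\Phi(y_2/y_m)$ vanishes as $y_1\to0$, every source casts a shadow. Double images occur only when $\vartheta<\Theta_c<2\pi-\vartheta$.

The path length and brightness of each image are also explicit. Let $\Theta$ be its swept angle and $\chi_s,\chi_o$ the signed values of $\chi$ at its ends. From (\ref{geo}), the derivative of $r\sin\chi$ is $1-(1-\eta)b\dot\theta$, whence
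\begin{equation}
s=r_o\sin\chi_o-r_s\sin\chi_s+(1-\eta)\,b\,\Theta .
\end{equation}
A pencil of unit opening angle reaches the observer with the signed width $J=F_sF_o\sin\chi_s\sin\chi_o\,\partial_b\Theta$. Using $\Phi'(y/y_m)=|\cot\chi|$, one finds $y_m\partial_{y_m}\Theta=\Theta+y_s\cot\chi_s-y_o\cot\chi_o$ and
\begin{equation}
J=p\,b\left(y_s\tan\chi_o-y_o\tan\chi_s+\Theta\tan\chi_s\tan\chi_o\right).
\end{equation}
The magnification, relative to flat space at equal path length, is $s/|J|$. The width is positive before the maximum (\ref{Thc}) and negative after it, so each pair in (\ref{count}) consists of one direct and one mirror-inverted image.

The caustic condition $J=0$ says that the tangents at both ends meet on the line $y=0$. This is Lindel\"of's construction. For $\eta=1/2$, the count at fixed $j$ is the classical count of catenaries through two points \cite{bliss,berard}.

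\section{Kaiser-Stebbins effect}

We work in the rest frame of the string, with rays orthogonal to it. Radiation is emitted on a cylinder of radius $r_s>r_o$. The ray seen at an angle $\psi$ from the string, $|\psi|<\pi/2$, has the signed impact parameter $b=F_o\sin\psi$, so that $y_m=y_o|\sin\psi|^p$. It left the cylinder at $\theta_s=\theta_o-\Theta_+\sgn\psi$, at an angle $\psi_s=\arcsin(b/F_s)$ from the inward normal. As $\psi\to0$, eq.~(\ref{Phi}) gives
\begin{equation}\label{small}
\Theta_+\simeq\begin{cases}
2\Phi(\infty)\,y_o\,|\psi|^{p}, & \eta>1/2,\\
2y_o\,|\psi|\ln(1/|\psi|), & \eta=1/2,\\
y_o^M\bigl(y_s^{1-M}+y_o^{1-M}\bigr)|\psi|/(1-M), & \eta<1/2 .
\end{cases}
\end{equation}
The rays on the two sides of the string thus have the same limiting point and direction of emission, since both are turned back by the core.

\textit{Hence, for any $\eta<1$ and any stationary emission that is continuous in position and direction, the observed temperature is continuous across the string. There is no Kaiser-Stebbins step.}

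The profile that replaces the step depends on the motion of the emitter, for which a model is needed because a curved surface has no uniform flow. We give both the observer and an emitter of temperature $T_0$ the velocity $v(\cos\theta\,{\bf e}_r-\sin\theta\,{\bf e}_\theta)$, which is uniform in flat space. The photon energy is conserved in the string frame, so the two Doppler factors give exactly
\begin{equation}\label{KS}
T(\psi)=T_0\,\frac{1-v\cos(\theta_o+\psi)}{1+v\cos(\theta_o-\Xi)},\qquad \Xi=\Theta_+\sgn\psi+\psi_s .
\end{equation}
On a cone, $\Xi(0^\pm)=\pm\pi/\alpha$. For an observer who sees the string at right angles to the motion ($\cos\theta_o=v$), eq.~(\ref{KS}) then gives the usual relative step $2\pi(1-\alpha)v/\sqrt{1-v^2}$, to first order in $1-\alpha$. For $1/2<\eta<1$ and $\sin\theta_o\ne0$, one finds instead a power law with infinite slope,
\begin{equation}
\frac{T(\psi)-T(0)}{T(0)}\simeq-\frac{2\Phi(\infty)\,y_o\,v\sin\theta_o}{1+v\cos\theta_o}\;|\psi|^{1/\eta-1}\sgn\psi .
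\end{equation}
Its exponent measures the fractional order.

\section{Wave scattering}

For electromagnetic fields independent of $z$, both $E_z$ and $B_z$ obey the scalar wave equation on the surface (\ref{conf}). For a mode $w\,e^{\II m\theta-\II kt}$, we define
\begin{equation}
\Lambda=(k\ell)^{1-\eta}=a(1-\eta)^\eta k^{1-\eta},\qquad x=\Lambda y,\qquad \mu=|m|/\Lambda .
\end{equation}
Then $x^{M+1}/(M+1)=kr$, and the radial equation contains a single parameter,
\begin{equation}\label{rad}
w''=\left(\mu^2-x^{2M}\right)w .
\end{equation}
Every mode needs a boundary condition at the core \cite{boscain}. We treat three, each specified by a solution $\phi(x,\mu)$ with initial values
\begin{equation}
\bigl(\phi(0),\phi'(0)\bigr)=(0,1)\ \ {\rm(D)},\qquad(1,0)\ \ {\rm(N)},\qquad(1,\mu)\ \ {\rm(T)} .
\end{equation}
The reflecting conditions (D) and (N) describe $E_z$ and $B_z$ on a perfectly conducting core. The transparent condition (T) arises when $r<\epsilon$ is filled with a flat disc of radius $F(\epsilon)$. Indeed, on the edge of this disc $\partial_yw/w=kFJ'_{|m|}(kF)/J_{|m|}(kF)$, which tends to $|m|$ as $\epsilon\to0$.

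Let $f_\pm$ be the outgoing and incoming solutions of appendix~A. For $\eta>1/2$ they behave as $x^{-M/2}e^{\pm\II kr}$, and for $\eta\le1/2$ they carry an additional long-range phase. With the Jost functions $W_\pm(\mu)=f_\pm\phi'-f_\pm'\phi$, one has
\begin{equation}\label{jost}
2\II\phi=W_-f_+-W_+f_-,\qquad S_m=-W_-/W_+ ,
\end{equation}
where $S_m$ is the ratio of the outgoing to the incoming amplitude. The rotation $x=e^{\II\beta}\zeta$, with $\beta=\pi(1-\eta)/2$, turns (\ref{rad}) into
\begin{equation}\label{osc}
\left(-\partial_\zeta^2+\zeta^{2M}+\lambda\right)w=0,\qquad\lambda=e^{2\II\beta}\mu^2,
\end{equation}
and $f_+$ into its decaying solution. Let $0<E_0<E_1<\dots$ be the eigenvalues of $-\partial_\zeta^2+\zeta^{2M}$ on the half-line, with condition (D) or (N). Let $u_n$ be the real normalised eigenfunctions. Then $W_+$ vanishes precisely when $\lambda=-E_n$, that is at
\begin{equation}\label{regge}
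\mu=\pm\mu_n,\qquad\mu_n=e^{\II\pi\eta/2}\sqrt{E_n}.
\end{equation}
These are all the Regge poles of a reflecting string, for every $\eta$.

For $\eta>1/2$, the function $W_+$ has order less than one in $\lambda$ (appendix~A). By Hadamard's theorem it is a spectral determinant of the type studied in \cite{sibuya,voros,ddt}:
\begin{equation}\label{prod}
W_+(\mu)=W_+(0)\prod_{n\ge0}\Bigl(1-\frac{\mu^2}{\mu_n^2}\Bigr).
\end{equation}
The prefactors are given in (\ref{W0}), and they lead to the following result.

\textit{For $1/2<\eta<1$ and at every frequency, the scattering matrix is}
\begin{equation}\label{S}
S_m=S_0\prod_{n\ge0}\frac{E_n\Lambda^2-e^{\II\pi\eta}m^2}{E_n\Lambda^2-e^{-\II\pi\eta}m^2},\qquad S_0^{\rm D}=-e^{\II\pi\eta/2},\quad S_0^{\rm N}=e^{-\II\pi\eta/2}.
\end{equation}
\textit{For the transparent core, it is given by (\ref{jost}) with $W_\pm^{\rm T}=W_\pm^{\rm N}+\mu W_\pm^{\rm D}$.}

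The orders $\eta=2/3$ and $3/4$ correspond to the quartic and the sextic oscillator. When $k\to\infty$ at fixed $b=m/k>0$, appendix~A gives, for all three cores,
\begin{equation}\label{semi}
-\partial_m\arg S_m\longrightarrow2y_m\Phi(\infty).
\end{equation}
This is the swept angle (\ref{total}), so the deviation angle of \cite{fhl} is the ray limit of (\ref{S}).

\section{Light in the shadow}

We return to arbitrary $0<\eta<1$. Let $G$ be the outgoing Green function of $-\Delta-k^2$ between source and observer. Its modes are $g_+/\Lambda$, where $g_\pm=\phi(x_<)f_\pm(x_>)/W_\pm$, and $x_<\le x_>$ are the numbers $x_s=\Lambda y_s$, $x_o=\Lambda y_o$. By (\ref{jost}), the spectral density is
\begin{equation}\label{ImG}
\Im G=\frac1{2\pi\Lambda}\sum_{m\in\mathbb Z}e^{\II m\vartheta}\rho\Bigl(\frac{|m|}{\Lambda}\Bigr),\qquad
\rho(\mu)=\frac{g_+-g_-}{2\II}=\frac{\phi(x_s,\mu)\,\phi(x_o,\mu)}{W_+(\mu)\,W_-(\mu)} .
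\end{equation}
It determines the signal received from a flash emitted at $t=0$ by a line source parallel to the string,
\begin{equation}\label{flash}
U(t)=\frac2\pi\int_0^\infty\Im G\,\sin kt\,\D k,\qquad t>0 .
\end{equation}
A geometrical image contributes to $\Im G$ at order $k^{-1/2}$. The tip of a cone adds a diffracted wave of order $k^{-1}$, whose front arrives at $t=r_s+r_o$ \cite{cheeger,suyama}.

We evaluate (\ref{ImG}) by moving to complex angular momentum, a method which goes back to Watson \cite{watson} and was applied to shadow zones of layered media by Pekeris \cite{pekeris}. The difficulty is to control the remainder right up to the caustic. Appendix~B does so and proves the following, as $k\to\infty$ for any fixed source and observer with $\vartheta>\Theta_c$.

\textit{For a reflecting core and any $A>0$, there is an $n_0$ such that}
\begin{equation}\label{creep}
\Im G=\Im\sum_{j\in\mathbb Z}\sum_{n=0}^{n_0}\frac{u_n(e^{-\II\beta}x_s)\,u_n(e^{-\II\beta}x_o)}{2\sqrt{E_n}}\,e^{\II\Lambda\mu_n\vartheta_j}+O\bigl(e^{-A\Lambda}\bigr).
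\end{equation}
\textit{The exact rate of decay is}
\begin{equation}\label{rate}
\limsup_{k\to\infty}\frac{\ln|\Im G|}{k^{1-\eta}}=-a\,(1-\eta)^\eta\,\vartheta\sqrt{E_0}\,\sin\frac{\pi\eta}{2}.
\end{equation}

\textit{For the transparent core,}
\begin{equation}\label{transp}
\Im G=-\frac{\sin\bigl(k(r_s+r_o)-\frac{\pi\eta}{2}\bigr)+o(1)}{2^{2+\eta}\,\Gamma\bigl(\frac{1+\eta}2\bigr)^2a^2\,(r_sr_o)^{\eta/2}\sin^2\frac\vartheta2}\;k^{\eta-2}.
\end{equation}

By (\ref{rate}), the integral (\ref{flash}) can be differentiated any number of times. A reflecting fractional string therefore sends no wave front into its shadow, although the shadow is at finite distance and the curvature diverges at the core. A transparent core does send a front at $t=r_s+r_o$, which is weaker than that of a cone by the factor $k^{\eta-1}$. The reason is visible in (\ref{ImG}): diffraction comes from the dependence on $|m|$ at $m=0$, and this is absent when $\rho$ is even.

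\section{Concluding remarks}

In this work, we solved the propagation of rays and determined the scattering and the shadow of waves in the metric of a fractional cosmic string. None of the three usual signatures of a string survives unchanged. The double image gives way to the even number (\ref{count}) of images, the temperature step to a continuous profile, and the diffracted wave to a weaker or exponentially small one. The scattering matrix (\ref{S}) and the darkness of the shadow (\ref{rate}) are governed by the spectrum of the same oscillator.

These results concern test fields on the metric (\ref{metric}), and they do not depend on how that metric is derived. The metric alone does not fix the condition at the core. Since (\ref{rate}) and (\ref{transp}) are so different, the shadow would be the natural place to probe it.

\appsection{A}{On the Jost functions}

We use the Liouville-Green theorem \cite[ch.~6, Theorem~11.1]{olver}. Let $V$ be holomorphic and non-zero near a path to infinity on which $\Re\int\sqrt V$ increases. Then $w''=Vw$ has a solution $V^{-1/4}e^{-\int\sqrt V}(1+\varepsilon)$ with $|\varepsilon|,|V^{-1/2}\varepsilon'|\le e^{\mathcal V}-1$. Here $\mathcal V$ is the integral of $|V^{-1/4}(V^{-1/4})''|$ along the rest of the path.

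\paragraph{Definition.} Expand $\sqrt{x^{2M}-\mu^2}$ in powers of $\mu^2$ and integrate term by term. Let $\Sigma(x,\mu)$ be the sum of the finitely many terms that do not vanish as $x\to\infty$, one of which may be a logarithm. At fixed $\mu$, one has $\Sigma=kr+o(x)$, and $\Sigma=kr$ if $\eta>1/2$ or $\mu=0$. The theorem provides solutions
\begin{equation}\label{fpm}
f_\pm\sim x^{-M/2}e^{\pm\II\Sigma},\qquad x\to\infty,\quad0\le\pm\arg x\le\beta .
\end{equation}
The estimates are locally uniform in $\mu$, so $f_\pm$ are entire in $\mu^2$. Their Wronskian is $f_-f_+'-f_-'f_+=2\II$, and $W_-(\mu)=\overline{W_+(\bar\mu)}$.

At $\mu=0$, with $\nu=(1-\eta)/2$,
\[
f_+(e^{\II\beta}\zeta)=e^{-\II\pi\eta/4}\sqrt{4\nu\zeta/\pi}\;K_\nu\bigl(2\nu\zeta^{M+1}\bigr).
\]
The expansion of $K_\nu$ at the origin gives
\begin{equation}\label{W0}
W_+^{\rm D}(0)=e^{-\II\pi\eta/4}\,\frac{\nu^{\eta/2}\Gamma(\nu)}{\sqrt\pi},\qquad
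W_+^{\rm N}(0)=e^{-\II\pi(2-\eta)/4}\,\frac{\nu^{-\eta/2}\Gamma(1-\nu)}{\sqrt\pi}.
\end{equation}

\paragraph{Zeros.} For all three cores, $W_\pm$ have no zero at the origin or in the sector $|\arg\mu|<\pi\eta/2$. The origin is covered by (\ref{W0}), and (D), (N) by (\ref{regge}). For (T), a zero of $W_+$ in the sector gives a decaying solution of (\ref{osc}) with $w'(0)=\sqrt\lambda\,w(0)$ and $\Re\sqrt\lambda>0$. Integration by parts yields
\[
\int_0^\infty\Bigl(|w'|^2+(\zeta^{2M}+\lambda)|w|^2\Bigr)\D\zeta+\sqrt\lambda\,|w(0)|^2=0 .
\]
After division by $\sqrt\lambda$, the left-hand side has a positive real part, which is a contradiction.

\paragraph{Large $\mu$.} Fix $\gamma<\pi\eta/2$ and let $|\arg\mu|\le\gamma$. The turning point $\mu^p$ lies between the rays $\arg x=\pm\beta$. Cut this sector along $[0,\mu^p]$ and define $\sigma(\mu)$ by
\[
\int_{\mu^p}^x\sqrt{u^{2M}-\mu^2}\,\D u=\Sigma(x,\mu)+\sigma(\mu)+o(1),\qquad x\to\infty .
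\]
Apply the theorem to (\ref{osc}) on the positive $\zeta$-axis, with $V=\zeta^{2M}+\lambda$. As $|\arg\lambda|\le2\beta+2\gamma<\pi$, we have $\Re\sqrt V>0$ and $|V|\ge C^{-1}(\zeta^{2M}+|\mu|^2)$. On $\zeta\ge1/|\mu|$, therefore,
\[
\mathcal V\le C\int_{1/|\mu|}^\infty\frac{\zeta^{2M-2}\,\D\zeta}{(\zeta^{2M}+|\mu|^2)^{3/2}}\longrightarrow0\qquad(|\mu|\to\infty).
\]
On $[0,1/|\mu|]$, the equation in the variable $|\mu|\zeta$ has constant coefficients up to $o(1)$, so the approximation extends to $\zeta=0$. On the two sides of the cut, $\sqrt{u^{2M}-\mu^2}=\pm\II\sqrt{\mu^2-u^{2M}}$. With $c=\int_0^1\sqrt{1-u^{2M}}\,\D u$, we obtain uniformly in the sector
\begin{equation}\label{large}
f_\pm(0)\sim e^{\mp\II(\sigma+\pi/4)}\mu^{-1/2}e^{c\mu^{1+p}},\qquad f_\pm'(0)\sim-\mu f_\pm(0).
\end{equation}
The function $\sigma$ cancels in $W_+W_-$. In view of the absence of zeros, for any $\mu_*>0$ and all three cores,
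\begin{equation}\label{lower}
|W_+W_-|\ge C^{-1}|\mu|^{-1}\exp\bigl(2c\Re\mu^{1+p}\bigr),\qquad|\mu|\ge\mu_*,\quad|\arg\mu|\le\gamma .
\end{equation}

\paragraph{The case $\eta>1/2$.} Here $\sigma$ is homogeneous of degree $1+p$, and $\sigma'=-\Phi(\infty)\mu^p$. Eq.~(\ref{large}) gives $S_m\sim-\II e^{2\II\sigma}$. This holds in a sector, so its logarithm may be differentiated by Cauchy's formula. Since $\mu^p=\Lambda y_m$, eq.~(\ref{semi}) follows.

To bound the order of $W_+$, note that $w=e^{\II\pi\eta/4}f_+(e^{\II\beta}\zeta)$ solves
\[
w(\zeta)=w_0(\zeta)+\lambda\int_\zeta^\infty\mathcal K(\zeta,\zeta')\,w(\zeta')\,\D\zeta' .
\]
Here $w_0$ is the positive decreasing solution at $\lambda=0$, and $\mathcal K(\cdot,\zeta')$ solves the same equation with value $0$ and slope $-1$ at $\zeta'$. The iteration converges because $\int^\infty\zeta^{-M}\D\zeta<\infty$. As $\mathcal K\ge0$ and $\partial_\zeta\mathcal K<0$ for $\zeta\le\zeta'$, the Taylor coefficients of $w(0)$ and $-w'(0)$ in $\lambda$ are positive. Their maximum modulus on a circle is thus reached at $\lambda>0$. There $\arg\mu=-\beta$, and (\ref{large}) applies because $\beta<\pi\eta/2$. The order is therefore at most $(1+p)/2=1/(2\eta)<1$. The zeros are simple, as in any self-adjoint Sturm-Liouville problem with separated conditions, and (\ref{prod}) follows.

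\appsection{B}{Asymptotics in the shadow}

The points $y_s,y_o$ are fixed, and the constants $C$ do not depend on $\Lambda$ or $\mu$.

\paragraph{Bounded $\mu$.} At $\mu=0$, the solutions of (\ref{rad}) are Bessel functions bounded by $C(1+x)^{-M/2}$. Variation of constants and Gronwall's inequality give
\begin{equation}\label{gron}
|\phi(x,\mu)|\le C\,\frac{1+|\mu|}{(1+x)^{M/2}}\exp\Bigl(C|\mu|^2\int_0^x\frac{\D u}{(1+u)^M}\Bigr).
\end{equation}
Hence $|\rho|\le e^{o(\Lambda)}$ uniformly on compact sets free of poles.

\paragraph{The bound on a ray.} We show that for each $\epsilon>0$ there is a $\gamma\in(0,\pi\eta/2)$ such that, for any fixed $\mu_*>0$ and large $\Lambda$,
\begin{equation}\label{key}
|\rho(\mu)|\le C\Lambda^C|\mu|\,e^{(\Theta_c+\epsilon)\Lambda\Im\mu},\qquad\arg\mu=\gamma,\quad|\mu|\ge\mu_* .
\end{equation}

Let $Q=\sqrt{\mu^2-x^{2M}}$ with $\Re Q>0$, and $w_\pm=\phi'\pm Q\phi$. Then $w_\pm'=\pm Qw_\pm\pm Q'\phi$ and $2Q\phi=w_+-w_-$. So $|w_+|+|w_-|$ grows at a logarithmic rate of at most $\Re Q+|Q'/Q|$. From $|Q|^2\ge(|\mu|^2+x^{2M})\sin\gamma$ we get
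\[
\int_0^x|Q'/Q|\le\frac{\ln(1+x^{2M}/|\mu|^2)}{2\sin\gamma},\qquad\text{hence}\quad|\phi(x,\mu)|\le C(1+x)^C\exp\int_0^x\Re Q .
\]
Define $y_m>0$ by $|\mu|^p=\Lambda y_m$. Together with (\ref{lower}), this gives
\begin{equation}\label{expo}
|\rho|\le C\Lambda^C|\mu|\exp\Bigl(\Lambda|\mu|\,y_m\bigl[I(y_1/y_m)+I(y_2/y_m)\bigr]\Bigr),
\end{equation}
where $I$ is the increasing function
\[
I(v)=\Re\Bigl[\int_0^v\sqrt{e^{2\II\gamma}-u^{2M}}\,\D u-c\,e^{\II(1+p)\gamma}\Bigr].
\]
The subtracted constant is the same integral taken from $0$ to $e^{\II p\gamma}$. By Cauchy's theorem, $I(1)$ is thus the real part of an integral along an arc of length $p\gamma$, on which the integrand has modulus at most $\sqrt{2\gamma}$. For $u>1$, the imaginary part of the root is at least $\sqrt{u^{2M}-1}$, and twice the product of its real and imaginary parts is $\sin2\gamma$. Its real part is therefore at most $\sin\gamma/\sqrt{u^{2M}-1}$. Setting $\Phi(v)=0$ for $v\le1$, we obtain for all $v>0$
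\begin{equation}\label{Ibound}
I(v)\le\Phi(v)\sin\gamma+2p\gamma^{3/2}.
\end{equation}
With this convention $\Theta_+$ extends continuously to $y_m>y_1$. Choose $\delta>0$ such that $\Theta_+\le\Theta_c+\epsilon/2$ for $y_m\le(1+\delta)y_1$. There are two cases.

If $y_m\le(1+\delta)y_1$, then by (\ref{Ibound})
\[
y_m\bigl[I(y_1/y_m)+I(y_2/y_m)\bigr]\le(\Theta_c+\epsilon/2)\sin\gamma+4p(1+\delta)y_1\gamma^{3/2},
\]
which is at most $(\Theta_c+\epsilon)\sin\gamma$ for small $\gamma$.

If $y_m>(1+\delta)y_1$, the bracket is at most $I(1/(1+\delta))+I(y_2/y_1)$. As $\gamma\to0$, this tends to $-\int_{1/(1+\delta)}^1\sqrt{1-u^{2M}}\,\D u$, so it is negative for small $\gamma$. In both cases (\ref{expo}) implies (\ref{key}).

\paragraph{The contour.} At fixed $\Lambda$, $\phi$ is of exponential type in $\mu$. By (\ref{lower}), $\rho$ then decays faster than any exponential in $|\arg\mu|\le\gamma$. It is real on the real axis, so Poisson's formula turns (\ref{ImG}) into
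\begin{equation}\label{poisson}
\Im G=\frac1\pi\sum_{j\in\mathbb Z}\Re\int_0^\infty\rho(\mu)\,e^{\II\Lambda\mu\vartheta_j}\,\D\mu .
\end{equation}
Take $\epsilon=(\vartheta-\Theta_c)/2$ and the corresponding $\gamma$. For $h>0$, deform the path so that it runs vertically from $0$ to $\II h$, horizontally to the ray $\arg\mu=\gamma$, and then along this ray. If the path meets no pole, the horizontal part is bounded by $e^{-h\Lambda\vartheta_j+o(\Lambda)}$. By (\ref{key}), the ray contributes at most $C\Lambda^Ce^{-h\Lambda(\vartheta_j-\Theta_c-\epsilon)}$. As $\vartheta_j\ge\vartheta$, these two parts sum over $j$ to $O(e^{-h\epsilon\Lambda/2})$.

\paragraph{Reflecting core.} Here $\rho$ is even, hence real on the imaginary axis, and the vertical part drops out of (\ref{poisson}). The only poles in the first quadrant are the $\mu_n$, and they belong to $g_+$. By (\ref{osc}), $g_+$ is $e^{\II\beta}$ times the analytically continued resolvent kernel of the oscillator. Its polar part is
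\[
e^{\II\beta}\,\frac{u_n(e^{-\II\beta}x_s)\,u_n(e^{-\II\beta}x_o)}{E_n+e^{2\II\beta}\mu^2}.
\]
Since $e^{\II\beta}\mu_n=\II\sqrt{E_n}$, the residues give the terms of (\ref{creep}). Taking $h>2A/\epsilon$, different from all $\Im\mu_n$, proves that equation.

Furthermore, $u_n(e^{-\II\beta}x)$ is a non-zero multiple of $f_+(x,\mu_n)$. By (\ref{fpm}), the term $(j,n)$ has modulus $\exp(-\Lambda\vartheta_j\Im\mu_n+o(\Lambda))$. The term $j=n=0$ dominates, together with an identical term $j=-1$ if $\vartheta=\pi$. Its phase $k(r_s+r_o)+O(\Lambda)$ is continuous and unbounded in $k$, so its imaginary part equals its modulus along a sequence $k\to\infty$. This proves (\ref{rate}).

\paragraph{Transparent core.} Choose $h$ so small that no pole is crossed. This is possible because there is none near the origin or in $0\le\arg\mu\le\gamma$. Up to an exponentially small error, only the vertical part remains:
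\[
\Im G\simeq-\frac1\pi\sum_j\int_0^h\Im\rho(\II\tau)\,e^{-\Lambda\tau\vartheta_j}\,\D\tau .
\]
By (\ref{gron}), the range $\tau\ge\Lambda^{-1/2}$ contributes $O(e^{-\vartheta\sqrt\Lambda/2})$, and $|\rho|\le C\Lambda^{-M}$ in the disc $|\mu|\le2\Lambda^{-1/2}$. The Taylor coefficients of $\rho$ are real, so Cauchy's estimates give $\Im\rho(\II\tau)=\tau\rho'(0)+O(\Lambda^{3/2-M}\tau^3)$ for $\tau\le\Lambda^{-1/2}$. With $\sum_j\vartheta_j^{-2}=1/(4\sin^2\frac\vartheta2)$, we find
\begin{equation}\label{last}
\Im G=-\frac{\rho'(0)}{4\pi\Lambda^2\sin^2\frac\vartheta2}+O\bigl(\Lambda^{-M-5/2}\bigr).
\end{equation}
Finally, $\phi^{\rm T}=\phi^{\rm N}+\mu\phi^{\rm D}$ and $f_+=W_+^{\rm D}\phi^{\rm N}-W_+^{\rm N}\phi^{\rm D}$, where $f_+$ and all quantities labelled D or N are even in $\mu$. Differentiating $g_+$ at $\mu=0$ therefore gives
\[
\rho'(0)=-\Im\frac{f_+(x_s,0)\,f_+(x_o,0)}{W_+^{\rm N}(0)^2}.
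\]
Inserting (\ref{fpm}), (\ref{W0}) and $x^M=kF/\Lambda$ into (\ref{last}) yields (\ref{transp}).

\end{document}
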